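\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheoremstyle{dashit}{\medskipamount}{\medskipamount}{\itshape}{}{\bfseries}{. ---}{.5em}{}
\newtheoremstyle{dashrm}{\medskipamount}{\medskipamount}{}{}{\bfseries}{. ---}{.5em}{}
\theoremstyle{dashit}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{dashrm}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ago}{\mathfrak{a}}
\newcommand{\zgo}{\mathfrak{z}}
\newcommand{\sgo}{\mathfrak{s}}
\newcommand{\Sgl}{\mathfrak{S}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
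\newcommand{\calK}{\mathcal{K}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\scrF}{\mathscr{F}}
\newcommand{\htau}{\widehat{\tau}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\bsl}{\backslash}
\newcommand{\smin}{\smallsetminus}
\newcommand{\Areg}{\calA(G)^{\xi\text{-reg}}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Rel}{Re}

\begin{document}

\title{Regularized periods over reductive subgroups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zydor's theorem that the truncated period of an automorphic form over a reductive subgroup is a polynomial exponential whose constant term, for regular exponents, is a canonical equivariant functional. Convergence comes from one cancellation on a hyperplane arrangement and holds for every value of the truncation parameter. The remaining assertions come from difference operators on a vector space.
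\end{abstract}

\maketitle

\section*{Introduction}

\subsection{The result}
Let $G'\subset G$ be connected reductive groups over a number field $F$, and let $\xi$ be an automorphic character of $G'(\A)$. Let $\calG=G'(\A)^{1,G}$ be the subgroup of $G'(\A)$ obtained by removing the split central directions that $G'$ shares with $G$ (Paragraph \ref{ssec:sub}). It is all of $G'(\A)$ if, for instance, one of the two groups is semisimple.

For an automorphic form $\phi$ on $G$, the integral of $\phi\xi$ over $G'(F)\bsl\calG$ may diverge. Zydor \cite{Z} replaces it with
\[
\calP^T(\xi,\phi)=\int_{G'(F)\bsl\calG}\La^T\phi(x)\xi(x)\,dx,\qquad
\La^T\phi(x)=\sum_{P\in\calF}\eps_P^G\sum_{\delta\in P'(F)\bsl G'(F)}\htau_P^G(H(\delta x)-T)\,\phi_P(\delta x).
\]
Here $\calF$ consists of the parabolic subgroups of $G$ attached to dominant cocharacters of $G'$, $P'=P\cap G'$, $H$ is the Harish-Chandra map of $G'$, and $\htau_P^G$ is the indicator function of a cone. Put $\phi_x(y)=\phi(yx^{-1})$. The main theorem of \cite{Z} is the following.

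\begin{theo}[Zydor; cf.\ Theorem \ref{thm:main}]
The integral $\calP^T(\xi,\phi)$ converges absolutely and is a polynomial exponential in $T$. If the exponents of $\phi$ avoid certain explicit hyperplanes, its purely polynomial part is a constant $\calP(\xi,\phi)$. This constant does not depend on the choices that enter $\La^T$, and
\[
\calP(\xi,\phi_x)=\xi(x)\calP(\xi,\phi),\qquad x\in\calG.
\]
\end{theo}

We prove all four parts of \cite[Theorem 4.1]{Z}, including the explicit formula for $\calP(\xi,\phi)$, for the same operator and the same space of forms. The parameter $T$, which is sufficiently regular in \cite{Z}, is arbitrary here. Central elements $x$ outside $\calG$ are treated in Theorem \ref{thm:main}(4) and Remark \ref{rem:compare}.

\subsection{On the proofs}
The proof in \cite{Z} extends Arthur's method \cite{A1,A2,A3} to arbitrary polyhedral cones. It uses a function $\Gamma$, whose compact support is proved in \cite{ZZ}, and a function $\sigma$, which is estimated by induction on faces. It also needs a relative form of Arthur's partition of unity, bounds for alternating sums of constant terms, and a count of rational points. We use none of these. Our argument has three steps.

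\emph{Unfolding.} Let $P_0'$ be a minimal parabolic subgroup of $G'$. Dividing the indicator function of a Siegel domain by its multiplicity gives weights $w_{P'}$ whose sum over $P_0'(F)\bsl P'(F)$ is $1$. They turn the truncated period into an integral over a vector space $V$:
\[
\calP^T(\xi,\phi)=\int_V\sum_{P\in\calF}\eps_P^G\,\htau_P^G(X-T)\,\psi_P(X)\,dX .
\]

\emph{Cancellation.} The groups $P$ correspond to cells of a hyperplane arrangement in $V$. Push every cell slightly in a direction close to that of $X$. For large $X$ this changes $\psi_P(X)$ by a negligible amount. After the push the sum is exactly zero, because a half-open interval has Euler characteristic zero. This proves convergence.

\emph{Difference operators.} Translating $T$ has the same effect on the integral as translating all the $\psi_P$. Now $\psi_P$ is a polynomial exponential along the span of the cell of $P$, and $\htau_P^G$ is constant in the orthogonal directions. So $\calP^T$ satisfies a difference equation in every direction, and is therefore a polynomial exponential. For regular exponents there is a difference operator $D$ with $D1=1$ that kills all $\psi_P$ with $P\ne G$, and we obtain
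\begin{equation}\label{eq:intro}
\calP(\xi,\phi)=\int_V D\psi_G(X)\,dX .
\end{equation}
The truncation does not appear on the right. This gives both the equivariance and the independence of choices, whose proof is omitted in the arXiv version of \cite{Z}.

Apart from basic structure theory, we quote four classical results: the reduction theorem for Siegel sets, the finiteness of constant terms under the split centre, the existence of the Euler characteristic, and the convergence of Eisenstein series. The last one is needed only to see that the sums defining $\La^T$ are finite.

\subsection{Example: $GL_1\subset GL_2$}
Here $V=\R$, the weights equal $1$, and the two half-lines correspond to the two Borel subgroups containing the diagonal torus. Writing $\psi_\pm$ for the corresponding polynomial exponentials, we have
\[
\calP^T(\xi,\phi)=\int_0^\infty(\psi_G-\psi_+)(X+T)\,dX+\int_{-\infty}^0(\psi_G-\psi_-)(X+T)\,dX .
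\]
Applying in the variable $T$ an operator $D$ that kills $\psi_\pm$ gives the constant $\int_\R D\psi_G$. This is \eqref{eq:intro}.

\subsection{Comparison with previous works}
Regularized periods go back to Zagier \cite{Zag}. Mixed truncation, and the shape of formula \eqref{eq:formula}, are due to Jacquet, Lapid and Rogawski \cite{JLR}. Further cases were treated in \cite{LR,IY}. The general operator and the theorem are Zydor's. Recent applications such as \cite{FGO,LX,Boi} rely on his construction, and we know of no other proof of the theorem in this generality. Chaudouard and Li \cite{CL} use a different operator for certain symmetric subgroups. Sakellaridis \cite{Sak} regularizes integrals by means of toroidal compactifications, without a truncation operator.

Several ideas used below have antecedents. Casselman \cite{Cas} stressed the convex geometry behind truncation. Asgari and Kaveh \cite{AK} study Euclidean integrals of the above form, for acute simplicial fans and functions constant along the cones, and they propose deducing Arthur's results from such a model. Their proofs use nearest face partitions and conical decompositions. Regularizing an integral by a convolution that kills the exponents is an idea of Michel and Venkatesh \cite[\S4.3]{MV}; we apply it on $V$. The push of a cell is Tits's projection \cite{Tits}, and alternating sums over its fibres are familiar in the theory of arrangements \cite{AM}. Euler characteristics of cones are used in a related context in the appendices of \cite{GKM}. Lemmas \ref{lem:langlands}, \ref{lem:laplace}, \ref{lem:siegel} and \ref{lem:const} are classical in substance, and we prove them for completeness.

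\section{Polyhedral cones}

Throughout this section $V$ is a Euclidean space. Its subspaces carry their Euclidean measures, and $[A]$ is the indicator function of a set $A$.

\subsection{Cells}\label{ssec:cells}
Let $\Psi$ be a finite set of linear forms spanning the dual of $V$. A \emph{cell} is a non-empty set obtained by prescribing the sign ($+$, $0$ or $-$) of each element of $\Psi$. It is a relatively open convex cone, and its closure is a pointed polyhedral cone. For a cell $C$ put
\[
\htau_C=\big[\{X\in V : \langle X,\la\rangle>0\text{ for all }\la\in\overline C\smin\{0\}\}\big].
\]
For $\nu\in V$, let $C\circ\nu$ be the cell containing $\la+\epsilon\nu$ for $\la\in C$ and small $\epsilon>0$. A form $\al\in\Psi$ that is non-zero on $C$ keeps its sign on $C\circ\nu$. A form that vanishes on $C$ acquires the sign of $\al(\nu)$.

We use the Euler characteristic $\chi$ of finite unions of relatively open convex polyhedra \cite[Chapter 4, \S2]{vdD}. It is additive on disjoint unions, and equals $(-1)^d$ on a non-empty relatively open convex polyhedron of dimension $d$. If all fibres of a set under a linear projection have $\chi=0$, then so does the set.

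\begin{lem}\label{lem:cancel}
If $\langle X,\nu\rangle>0$, then for every family of numbers $a_C$ indexed by the cells,
\[
\sum_C(-1)^{\dim C}\,\htau_C(X)\,a_{C\circ\nu}=0 .
\]
\end{lem}

\begin{proof}
Fix a cell $E$. We show that the coefficient of $a_E$ is zero. The cells $C$ with $C\circ\nu=E$ lie in $\overline E$. Subtract from $\langle X,\cdot\rangle$ a small positive multiple of a linear form that is positive on $\overline E\smin\{0\}$, and call the result $\ell$. Then $\ell(\nu)>0$. Testing on the edges of $\overline E$, we see that for $C\subset\overline E$ we have $\htau_C(X)=1$ if and only if $\ell\ge0$ on $C$.

If $\ell$ takes a negative value on $C$, then $C\cap\{\ell\ge0\}$ is either empty or the disjoint union of two relatively open polyhedra of consecutive dimensions. So in all cases $(-1)^{\dim C}\htau_C(X)=\chi(C\cap\{\ell\ge0\})$. The coefficient of $a_E$ is therefore $\chi(\Sigma)$, where
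\[
\Sigma=\{\la\in V:\ \ell(\la)\ge0,\ \ \la+\epsilon\nu\in E\text{ for all small }\epsilon>0\}.
\]
A line $t\mapsto\la_0+t\nu$ meets $E$ in the empty set, a point or an open interval. It meets $\{\ell\ge0\}$ in a half-line $[t_0,\infty)$. Hence it meets $\Sigma$ in the empty set or in an interval $[t_1,t_2)$ with $-\infty<t_1<t_2\le\infty$. Both have $\chi=0$, so $\chi(\Sigma)=0$.
\end{proof}

\subsection{The Langlands identity}
The next lemma is needed only for the explicit formula \eqref{eq:formula}. It is the almost everywhere form of Langlands's combinatorial lemma, which for general cones goes back to McMullen; see \cite{HK} for the history.

Let $C$ be a pointed polyhedral cone spanning $V$. For a face $E$, let $E^*$ be the set of vectors orthogonal to $E$ and non-negative on $C$. Recall that $E\mapsto E^*$ is an order-reversing bijection onto the faces of the dual cone, and that $\dim E+\dim E^*=\dim V$.

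\begin{lem}\label{lem:langlands}
If $V\ne0$, then $\sum_E(-1)^{\dim E}[E+E^*]=0$ almost everywhere.
\end{lem}

\begin{proof}
As a distribution, the gradient of $[E+E^*]$ is the sum over the facets of $E+E^*$ of the inward unit normal times surface measure. The facets that occur are the cones $E_1+E_2^*$ with $E_1$ a facet of $E_2$. Each occurs for $E=E_1$ and for $E=E_2$, hence with opposite signs. Both times the inward normal is the unit vector in the span of $E_2$ that is orthogonal to $E_1$ and points towards $E_2$. So the sum has gradient zero, and is almost everywhere constant.

Let $e\ne0$ be the shortest vector in the convex hull of the unit generators of the edges of $C$. It lies in $C$ and in the dual cone. Thus every $E+E^*$ lies in the half-space $\langle e,\cdot\rangle\ge0$, and the constant is $0$.
\end{proof}

\subsection{Difference operators}
A \emph{polynomial exponential} on $V$ is a finite sum $\sum_\mu q_\mu e^{\mu}$, where the exponents $\mu$ are distinct complex linear forms and the $q_\mu$ are polynomials. This expression is unique, and $q_0$ is called the purely polynomial part.

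Put $t_vf(X)=f(X+v)$. A \emph{difference operator} $D$ is a finite linear combination of the $t_v$. It is \emph{normalized} if $D1=1$. We call a measurable function $f$ \emph{summable} if $Df\in L^1(V)$ for some normalized $D$, and we then put
\[
\int_V^*f=\int_VDf .
\]
If $D'$ is another such operator, then $\int Df=\int D'Df=\int D'f$, so this is well defined. Taking products of operators shows that summable functions form a vector space on which $\int^*$ is linear. The functional $\int^*$ is translation invariant and extends the integral.

\begin{lem}\label{lem:laplace}
Let $C$ be a pointed polyhedral cone spanning $V$, and let $q$ be a polynomial. The integral $\int_Cqe^\mu$, which converges when $\Rel\mu<0$ on $C\smin\{0\}$, extends to a rational function $\scrF(C,q,\mu)$ of $\mu$. If $\mu$ is non-zero on every edge of $C$, then this function is regular at $\mu$, the function $[C]qe^\mu$ is summable, and $\int_V^*[C]qe^\mu=\scrF(C,q,\mu)$.
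\end{lem}

\begin{proof}
Triangulate $C$ without adding edges. On each simplicial cone take coordinates along the edges and expand $q$ in monomials. This reduces us to $f(x)=[x>0]\,x^ne^{\mu x}$ on $\R$, with $\mu\ne0$. Choose $v$ with $e^{\mu v}\ne1$, and let $D=\big((t_v-e^{\mu v})/(1-e^{\mu v})\big)^{n+1}$. Then $Df$ is supported in a compact set independent of $\mu$. So $\int Df$ is holomorphic in $\mu$ on the connected set where $e^{\mu v}\ne1$. For $\Rel\mu<0$ it equals $\int f=n!/(-\mu)^{n+1}$, hence it has this value throughout.
\end{proof}

Now let $(V_P)$ be a finite family of subspaces of $V$, and write $X=X_P+X^P$ with $X_P\in V_P$ and $X^P\perp V_P$. Let $\calK$ be a compact space with a finite measure. For each $P$, let $s_P$ and $\psi_P$ be locally bounded Borel functions on $V\times\calK$.

\begin{prop}\label{prop:diff}
Assume the following.
\begin{itemize}
\item[(a)] $s_P(X,k)$ depends only on $X_P$ and $k$.
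\item[(b)] There are an integer $d$ and finite sets $\calE_P$ such that each function $Z\in V_P\mapsto\psi_P(X+Z,k)$ is a polynomial exponential with exponents in $\calE_P$ and polynomials of degree less than $d$.
\item[(c)] The integral $J(T)=\int_{V\times\calK}\big(\sum_Ps_P(X-T,k)\psi_P(X,k)\big)\,dX\,dk$ converges absolutely for all $T\in V$ and is continuous in $T$.
\end{itemize}
Then $J$ is a polynomial exponential. Suppose in addition that $s_G=1$ for one index $G$, and that $0\notin\calE_P$ for all $P\ne G$. Then $\int_\calK\psi_G(\cdot,k)\,dk$ is summable, and the purely polynomial part of $J$ is the constant $\int_V^*\int_\calK\psi_G$.
\end{prop}

\begin{proof}
A change of variable gives, for $T,S\in V$,
\begin{equation}\label{eq:TS}
J(T+S)=\int_{V\times\calK}\sum_Ps_P(X-T,k)\,\psi_P(X+S,k)\,dX\,dk .
\end{equation}
Fix $v\in V$, and let $\theta_P$ translate the pair $(T,S)$ by $(v^P,v_P)$. By (a) and (b), the operator $\prod_{\mu\in\calE_P}(\theta_P-e^{\mu(v_P)})^d$ kills the term of index $P$ in the integrand. These operators commute, so their product kills the whole integrand. On the left side, every $\theta_P$ acts as $t_v$. Therefore
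\[
\prod_P\prod_{\mu\in\calE_P}\big(t_v-e^{\mu(v_P)}\big)^dJ=0 .
\]
Replace $v$ by $\epsilon v$, divide each linear factor by $\epsilon$, and let $\epsilon\to0$. We get $\prod_P\prod_\mu(\partial_v-\mu(v_P))^dJ=0$ in the sense of distributions. So the continuous function $J$ satisfies a non-trivial linear differential equation with constant coefficients in each coordinate. Hence it is a polynomial exponential.

For the second assertion, choose for each $P\ne G$ a vector $Z_P\in V_P$ with $e^{\mu(Z_P)}\ne1$ for all $\mu\in\calE_P$. The normalized operator
\[
D=\prod_{P\ne G}\prod_{\mu\in\calE_P}\left(\frac{t_{Z_P}-e^{\mu(Z_P)}}{1-e^{\mu(Z_P)}}\right)^d
\]
kills every $\psi_P$ with $P\ne G$. Apply it to \eqref{eq:TS} in the variable $S$, with $T=0$. We find that $D\psi_G$ is integrable on $V\times\calK$, and that $DJ$ is the constant $\int D\psi_G=\int_V^*\int_\calK\psi_G$. Since $D$ preserves each space $\CC[V]e^\mu$, it sends the purely polynomial part of $J$ to this constant. But a normalized operator does not change the top degree part of a polynomial. So the purely polynomial part equals this constant.
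\end{proof}

\section{Absolute theory}

\subsection{Generalities}\label{ssec:gen}
Let $G$ be a connected reductive group over $F$. Fix a maximal split torus $A_0$, a minimal parabolic subgroup $P_0=M_0N_0$ with $A_0\subset M_0$, and a good maximal compact subgroup $K\subset G(\A)$ adapted to $M_0$. Put $\ago_0=X_*(A_0)\otimes\R$, with a Euclidean norm. Let $\Delta$ be the set of simple roots and $H:G(\A)\to\ago_0$ the Harish-Chandra map.

We write $X\mapsto e^X$ for the usual homomorphism from $\ago_0$ to the archimedean points of $A_0$ with $H(e^X)=X$. Thus $\Ad(e^X)$ acts on the root space of $\al$ by $e^{\al(X)/[F:\Q]}$. Let $B$ be the kernel of $H$ in $P_0(\A)$. Every $y\in G(\A)$ can be written $y=be^{H(y)}k$ with $b\in B$ and $k\in K$.

A parabolic subgroup $P\supset A_0$ has a Levi decomposition $M_PN_P$ with $A_0\subset M_P$, and $\rho_P$ is the half sum of the roots in $N_P$, with multiplicities. If $P$ is standard, $\Delta^P$ is the set of simple roots of $M_P$, $\ago_P$ is their common kernel, and $\ago_0^P$ is the span of their coroots. We have $H(\delta y)-H(y)\in\ago_0^P$ for $\delta\in P(F)$. For a unipotent group $U$, the quotient $[U]=U(F)\bsl U(\A)$ has volume $1$, and $\phi_P(g)=\int_{[N_P]}\phi(ng)\,dn$.

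We quote two classical facts.
\begin{itemize}
\item[(R)] \emph{Reduction theorem} (\cite{God}, \cite[\S\S13, 15]{Bor}). The quotient $P_0(F)\bsl B$ is compact. For compact $\omega\subset B$ and $c>0$, consider the Siegel set $\sgo=\omega\{e^X:\al(X)\ge-c\text{ for }\al\in\Delta\}K$. Only finitely many $\gamma\in G(F)$ satisfy $\gamma\sgo\cap\sgo\ne\varnothing$. If $\omega$ and $c$ are large enough, then $G(\A)=G(F)\sgo$.
\item[(E)] \emph{Godement's criterion} (see \cite[Lemma 7.1]{A4}). Let $P$ be standard. If a real linear form $\ell$ on $\ago_0$ vanishes on $\ago_0^P$ and is large enough on the coroots of $\Delta\smin\Delta^P$, then $\sum_{\delta\in P(F)\bsl G(F)}e^{\ell(H(\delta y))}<\infty$ for all $y$.
\end{itemize}

\subsection{Reduction theory}\label{ssec:red}
Fix $c$ large enough for (R) to apply to every standard Levi subgroup. For standard $P$ put
\[
\Sgl_P=\{y\in G(\A):\al(H(y))\ge-c\text{ for all }\al\in\Delta^P\}.
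\]
By (R) for $M_P$, we have $\Sgl_P=P_0(F)N_P(\A)\sgo_PK$ for a Siegel set $\sgo_P$ of $M_P$, and the number
\[
n_P(y)=\#\{\delta\in P_0(F)\bsl P(F):\delta y\in\Sgl_P\}
\]
is finite and non-zero. Note that $e^{-X}pe^X$ stays bounded when $p$ is bounded in $(P_0\cap M_P)(\A)$ and $\al(X)\ge-c$ for $\al\in\Delta^P$. So there is a compact set $\Omega$ such that
\begin{equation}\label{eq:omega}
y\in P_0(F)N_P(\A)\,e^{H(y)}\,\Omega\qquad\text{for all }y\in\Sgl_P .
\end{equation}

\begin{lem}\label{lem:siegel}
There is a constant $c_1$ with the following property. If $\delta\in P(F)$ and $y,\delta y\in\Sgl_P$, then $\|H(\delta y)-H(y)\|\le c_1$, and $\delta$ lies in a standard parabolic subgroup $S\subset P$ such that $\al(H(y))\le c_1$ for all $\al\in\Delta^S$.
\end{lem}

\begin{proof}
By the Iwasawa decomposition we may assume that $y\in M_P(\A)$ and $\delta\in M_P(F)$. Multiplying $y$ and $\delta y$ on the left by elements of $(P_0\cap M_P)(F)$, we may assume that both lie in $\sgo_P$. Then $\delta$ belongs to a fixed finite set, by (R). Write $\delta=p_1\dot sp_2$ by the Bruhat decomposition of $M_P$, and put $X=H(y)$ and $X'=H(\delta y)$. By the observation before \eqref{eq:omega}, the element $e^{-X'}\dot se^X$ is bounded. Hence $sX-X'$ is bounded.

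Let $\beta$ be a positive root of $M_P$ with $s\beta<0$. Then $\beta(X)=(s\beta)(X')+O(1)$ is bounded above. As all elements of $\Delta^P$ are bounded below on $X$, each simple root occurring in $\beta$ is bounded on $X$. Let $\Delta^S$ be the set of simple roots occurring in some such $\beta$. Every positive root that $s$ makes negative is a root of $M_S$, so $s$ lies in the Weyl group of $M_S$. Therefore $\delta\in S(F)$. Moreover $sX-X$ is bounded, since it depends linearly on the $\al(X)$ with $\al\in\Delta^S$. So $X'-X$ is bounded.
\end{proof}

Define the \emph{weight} $w_P=[\Sgl_P]/n_P$. It is a Borel function on $P_0(F)\bsl G(\A)$ with values in $[0,1]$.

\begin{lem}\label{lem:weights}
The weights have the following properties.
\begin{enumerate}
\item $\sum_{\delta\in P_0(F)\bsl P(F)}w_P(\delta y)=1$, and the sum is finite.
\item $w_P$ is left invariant under $N_P(\A)$ and under $e^Z$ for $Z\in\ago_P$.
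\item There is a constant $c_2$ such that $w_P(y)=w_R(y)$ whenever $R\subset P$ are standard and $\al(H(y))>c_2$ for all $\al\in\Delta^P\smin\Delta^R$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds because $n_P$ is left $P(F)$-invariant. Part (2) holds because $H(\delta ne^Zy)=Z+H(\delta y)$ for $\delta\in P(F)$ and $n\in N_P(\A)$.

In (3), $y\in\Sgl_P$ if and only if $y\in\Sgl_R$. Assume that both hold. If $\delta\in P(F)$ and $\delta y\in\Sgl_P$, then for $c_2\ge c_1$ the group $S$ of Lemma \ref{lem:siegel} lies in $R$. Thus $\delta\in R(F)$ and $\delta y\in\Sgl_R$. Conversely, if $\delta\in R(F)$ and $\delta y\in\Sgl_R$, then $\|H(\delta y)-H(y)\|\le c_1$, so $\delta y\in\Sgl_P$ provided $c_2$ is large. Hence $n_P(y)=n_R(y)$.
\end{proof}

\subsection{Estimates}\label{ssec:est}
Let $|\cdot|$ be a height on $G(\A)$. A smooth function $\phi$, right invariant under a compact open subgroup of the finite adelic points, has \emph{uniform moderate growth} if all its right derivatives are $O(|g|^{r_0})$ for one $r_0$. We need the simplest case of the approximation by constant terms (cf.\ \cite[I.2.10]{MW}).

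\begin{lem}\label{lem:const}
Let $R\subset P\subset Q$ be parabolic subgroups containing $A_0$, and let $\phi$ have uniform moderate growth on $Q(F)\bsl G(\A)$. There is an $r$ such that, for every compact $\Omega\subset G(\A)$ and every $N>0$,
\[
|\phi_P(e^Xg)|\ll e^{r\|X\|},\qquad|\phi_P(e^Xg)-\phi_R(e^Xg)|\ll e^{r\|X\|-Nt}.
\]
The bounds are uniform in $g\in\Omega$ and $X\in\ago_0$. In the second, $t\ge0$ is any number such that $\al(X)\ge t$ for all roots $\al$ in $N_R\cap M_P$.
\end{lem}

\begin{proof}
Since $[N_R]$ is compact, every right derivative of $\phi_P$ is $O(e^{r\|X\|})$ on $N_R(\A)e^X\Omega$, with $r$ depending only on $\phi$. This contains the first bound.

Put $U=N_R\cap M_P$ and $f(u)=\phi_P(ue^Xg)$. The mean of $f$ over $[U]$ is $\phi_R(e^Xg)$. The function $f$ is right invariant under a compact open subgroup $U_f$ of the finite adelic points of $U$, which depends only on $\phi$ and $\Omega$. By strong approximation, $[U]/U_f$ is a compact connected manifold. Let $(Y_j)$ be a basis of $\Lie U(F\otimes_\Q\R)$ consisting of root vectors. These give a frame of volume-preserving vector fields on $[U]/U_f$. The mean value theorem gives $\sup|f-\int f|\ll\max_j\sup|Y_jf|$. Each $Y_jf$ has mean zero, so we may iterate:
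\[
\sup\Big|f-\int f\Big|\ll_n\max_{j_1,\dots,j_n}\sup|Y_{j_1}\cdots Y_{j_n}f| .
\]
Moving the $Y_j$ across $e^Xg$ shows that the right side is $O(e^{r\|X\|-nt/[F:\Q]})$. Take $n$ large.
\end{proof}

\section{Relative theory}

\subsection{The subgroup and its chambers}\label{ssec:sub}
Let $G'\subset G$ be a connected reductive subgroup. We apply Paragraphs \ref{ssec:gen} and \ref{ssec:red} to $G'$, with data $A_0'$, $P_0'$, $K'$, $\Delta'$, $\ago_0'$. \emph{From now on $H$, $B$ and the weights are those of $G'$.} We apply Paragraph \ref{ssec:est} to $G$, with $A_0\supset A_0'$.

Let $\Psi$ be the set of non-zero characters of $A_0'$ that occur in $\Lie G$. It contains $\Delta'$, and $\Psi=-\Psi$. Let $\zgo_G\subset\ago_0'$ be the common kernel of $\Psi$. Fix a scalar product on $\ago_0'$ invariant under the Weyl group of $G'$, and put
\[
V=\zgo_G^\perp,\qquad\calG=H^{-1}(V).
\]
Then $\calG$ is a unimodular group containing $G'(F)$, $B$ and $K'$. We have $G'(\A)=e^{\zgo_G}\times\calG$, and the first factor is central in $G(\A)$.

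An element $\la\in V$ defines a parabolic subgroup $P$ of $G$, whose Lie algebra is the sum of the $A_0'$-eigenspaces with $\al(\la)\ge0$. The group $P'=P\cap G'$ is the parabolic subgroup of $G'$ defined by $\la$, and $N_{P'}=N_P\cap G'$ \cite[13.4]{Spr}. The groups $P$ so obtained correspond bijectively to the cells $C_P$ of $\Psi$ in $V$. We have $C_G=\{0\}$, and $P\subset Q$ if and only if $\overline{C_Q}$ is a face of $\overline{C_P}$. The letters $P,Q,R$ will denote such groups.

Let $V_P$ be the span of $C_P$ and $V^P$ its orthogonal complement in $V$, and write $X=X_P+X^P$ accordingly. Put
\[
\calF=\{P:P'\supset P_0'\}=\{P:\al\ge0\text{ on }C_P\text{ for all }\al\in\Delta'\}.
\]
For $P\in\calF$, the set $\Delta^{P'}$ consists of the $\al\in\Delta'$ that vanish on $C_P$. So $V_P$ lies in $\ago_{P'}$ and is orthogonal to $\ago_0^{P'}$.

Fix $Q$. The elements of $\Psi$ that vanish on $V_Q$ span the dual of $V^Q$. The cells they define in $V^Q$ correspond bijectively to the groups $P\subset Q$: the cell $C_P^Q$ is the projection of $C_P$. Put
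\[
\eps_P^Q=(-1)^{\dim V_P-\dim V_Q}=(-1)^{\dim C_P^Q},\qquad\htau_P^Q(X)=\htau_{C_P^Q}(X^Q).
\]
The function $\htau_P^Q$ depends only on $X_P$ and is invariant under $V_Q$. In the notation of \cite{Z}, $\calF$ is $\calF^G(P_0')$, $V_P$ is $\zgo_P^G$, $C_P$ is $\zgo_P^+\cap\zgo_P^G$, and our $\htau_P^Q(X)$ is $\htau_P^Q(X^Q)$.

\subsection{The truncation operator}
To handle all choices at once, we allow other functions in place of $H$. Call a continuous map $h:\calG\to V$ \emph{admissible} if
\[
h(be^Xy)=X+h(y),\qquad h(\delta y)-h(y)\in\ago_0^{P'}
\]
for all $b\in B$, $X\in V$, standard $P'$ and $\delta\in P'(F)$. The first condition implies that $h-H$ is bounded. The Harish-Chandra map attached to $P_0'$ and any good maximal compact subgroup is admissible, and so are its right translates by elements of $\calG$.

Let $Q\in\calF$ and $T\in V$, and let $\phi$ have uniform moderate growth on $Q(F)\bsl G(\A)$. For $x\in\calG$ put
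\[
\La_h^{T,Q}\phi(x)=\sum_{P\in\calF,\ P\subset Q}\eps_P^Q\sum_{\delta\in P'(F)\bsl Q'(F)}\htau_P^Q(h(\delta x)-T)\,\phi_P(\delta x).
\]
We omit $h$ when $h=H$, and $Q$ when $Q=G$. For $h=H$ this is Zydor's operator. His parameter lies in $\ago_0'$, but only its projection to $V$ enters.

The sums are finite. Indeed, take $\la\in C_P$. On the non-zero terms $\langle h(\delta x),\la^Q\rangle$ is bounded below, while $\langle h(\delta x),\la_Q\rangle$ does not depend on $\delta$. So $\langle H(\delta x),\la\rangle$ is bounded below, and we apply (E) to a large multiple of $\langle\cdot,\la\rangle$.

Inserting Lemma \ref{lem:weights}(1) in each term, we obtain
\begin{equation}\label{eq:unfold}
\La_h^{T,Q}\phi(x)=\sum_{\delta\in P_0'(F)\bsl Q'(F)}\kappa(\delta x),\qquad
\kappa(y)=\sum_{P\in\calF,\ P\subset Q}\eps_P^Q\,\htau_P^Q(h(y)-T)\,w_{P'}(y)\phi_P(y).
\end{equation}

\subsection{Rapid decay}
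Put $\calG^Q=H^{-1}(V^Q)$. This set is stable under $Q'(F)$ on the left, and $\calG^G=\calG$.

\begin{theo}\label{thm:decay}
For every $N>0$ we have $|\kappa(y)|\ll e^{-N\|H(y)\|}$ on $\calG^Q$, uniformly for $T$ in a compact subset of $V$.
\end{theo}

\begin{proof}
Put $X=H(y)\in V^Q$. For $P\subset Q$, put $a_P=w_{P'}(y)\phi_P(y)$ if $P\in\calF$, and $a_P=0$ otherwise. By \eqref{eq:omega} and Lemma \ref{lem:const}, $a_P=O(e^{r\|X\|})$. So we may assume that $\|X\|$ is large.

There is a constant $\eta>0$ such that every non-zero $X\in V^Q$ admits a unit vector $\nu\in V^Q$ with
\begin{equation}\label{eq:nu}
\langle X,\nu\rangle>\eta\|X\|,\qquad\al(X)>\eta\|X\|\ \text{ for all }\al\in\Psi\text{ with }\al(\nu)>0 .
\end{equation}
Indeed, for fixed $(\nu,\eta)$ these conditions define an open subset of the unit sphere, which contains $\nu$ when $\eta$ is small. Finitely many of these sets cover the sphere, and we take the smallest of their $\eta$.

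Fix such a $\nu$, and define $P\circ\nu$ by $C_{P\circ\nu}=C_P\circ\nu$. Then $P\circ\nu\subset P$ and $C^Q_{P\circ\nu}=C_P^Q\circ\nu$. Since $h(y)-T-X$ is bounded and $\|X\|$ is large, we have $\langle h(y)-T,\nu\rangle>0$. Lemma \ref{lem:cancel}, applied in $V^Q$, gives
\[
\kappa(y)=\sum_{P\subset Q}\eps_P^Q\,\htau_P^Q(h(y)-T)\,(a_P-a_{P\circ\nu}).
\]
Put $R=P\circ\nu$. We bound $a_P-a_R$ in three cases.

\emph{Case $P\notin\calF$.} Some $\al\in\Delta'$ is negative on $C_P$, hence on $C_R$. So $a_P=a_R=0$.

\emph{Case $P\in\calF$, $R\notin\calF$.} Some $\al\in\Delta^{P'}$ has $\al(\nu)<0$. By \eqref{eq:nu} applied to $-\al$, we have $\al(X)<-\eta\|X\|<-c$. So $w_{P'}(y)=0$, and again $a_P=a_R=0$.

\emph{Case $P,R\in\calF$.} The roots in $N_R\cap M_P$ and the elements of $\Delta^{P'}\smin\Delta^{R'}$ vanish on $C_P$ and are positive on $C_R$. So they are positive on $\nu$, and by \eqref{eq:nu} they exceed $\eta\|X\|$ on $X$. Lemma \ref{lem:weights}(3) gives $w_{P'}(y)=w_{R'}(y)$. If this number is not zero, then \eqref{eq:omega} gives $y\in P_0'(F)N_{P'}(\A)e^Xg$ with $g\in\Omega$. Both $\phi_P$ and $\phi_R$ are left invariant under $P_0'(F)N_{P'}(\A)$. By Lemma \ref{lem:const}, for every $N_1$,
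\[
|a_P-a_R|\le|\phi_P(e^Xg)-\phi_R(e^Xg)|\ll e^{(r-N_1\eta)\|X\|}.\qedhere
\]
\end{proof}

\begin{rem}
The pointwise rapid decay of $\La^T\phi$ follows, although we do not need it. For $x$ in a Siegel set of $G'$ and $\delta\in G'(F)$ we have $\log|x|\ll1+\|H(\delta x)\|$ \cite[I.2.2]{MW}. So \eqref{eq:unfold} and Theorem \ref{thm:decay} bound $\La^T\phi(x)$ by an arbitrary negative power of $|x|$ times one fixed Eisenstein series (E) for $P_0'$. That series has moderate growth \cite[II.1.5]{MW}.
\end{rem}

\section{Invariant period}

\subsection{Automorphic forms}
Let $\calA(G)$ be the span of the right $G(\A)$-translates of the automorphic forms on $G$. We include translates because $\phi_x$ need not be $K$-finite. Every $\phi\in\calA(G)$ has uniform moderate growth, and its constant terms are finite under the split centres of the Levi subgroups \cite[I.2.17, I.3.2]{MW}. So for $Q\in\calF$ there is a finite expansion
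\begin{equation}\label{eq:exp}
\phi_Q(e^Zg)=\sum_iq_{Q,i}(Z)\,e^{(\la_{Q,i}+\rho_Q)(Z)}\,\phi_{Q,i}(g),\qquad Z\in V_Q,\ g\in G(\A),
\end{equation}
with polynomials $q_{Q,i}$. We take the functions $q_{Q,i}e^{\la_{Q,i}}$ linearly independent and the $\phi_{Q,i}$ non-zero. Then the $\la_{Q,i}$ are the restrictions to $V_Q$ of the exponents of $\phi$ along $Q$. Each $\phi_{Q,i}$ is a linear combination of functions $\phi_Q(e^Z\,\cdot)$, so it has uniform moderate growth on $N_Q(\A)M_Q(F)\bsl G(\A)$.

Let $\xi:G'(F)\bsl G'(\A)\to\CC^\times$ be a continuous character. We also write $\xi$ for the linear form with $\xi(e^X)=e^{\xi(X)}$, so that $|\xi(y)|=e^{\Rel\xi(H(y))}$. Put
\[
\mu_{Q,i}=\la_{Q,i}+(\rho_Q-2\rho_{Q'}+\xi)|_{V_Q}.
\]
As in \cite{Z}, let $\Areg$ be the space of $\phi$ such that, for all $Q\in\calF$, every $\mu_{Q,i}$ is non-zero on every edge of $\overline{C_Q}$. This space is stable under right translation.

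\subsection{Haar measures}
Fix a Haar measure $dx$ on $\calG$, and give $K'$ volume $1$. For a suitable Haar measure $db$ on $B$ we have
\[
dx=e^{-2\rho_{P_0'}(X)}\,db\,dX\,dk,\qquad x=be^Xk,\ X\in V.
\]
The same formula with $X\in V^Q$ defines a measure on $\calG^Q$. It is the fibre measure of $dx$ for the map $x\mapsto H(x)_Q$, and so it is left $Q'(F)$-invariant. In Iwasawa coordinates for $Q'$ it is the measure $e^{-2\rho_{Q'}(H(m))}\,dn\,dm\,dk$ used in \cite{Z}. For a locally bounded Borel function $f$ on $P_0'(F)\bsl\calG$ put
\[
f^\flat(X,k)=e^{-2\rho_{P_0'}(X)}\int_{P_0'(F)\bsl B}(f\xi)(be^Xk)\,db .
\]

\begin{lem}\label{lem:flat}
Let $\phi\in\calA(G)$, let $P\subset Q$ be in $\calF$, and let $Z\in V_Q$. Then
\[
(w_{P'}\phi_P)^\flat(X+Z,k)=\sum_iq_{Q,i}(Z)\,e^{\mu_{Q,i}(Z)}\,\big(w_{P'}(\phi_{Q,i})_P\big)^\flat(X,k).
\]
\end{lem}

\begin{proof}
We have $be^{X+Z}k=ne^Zbe^Xk$ with $n\in N_{Q'}(\A)$. The weight $w_{P'}$ is left invariant under $ne^Z$ by Lemma \ref{lem:weights}(2), and $\phi_P$ is left invariant under $n$. Since $e^Z$ commutes with $N_P\cap M_Q$, integrating \eqref{eq:exp} over $[N_P\cap M_Q]$ gives the same expansion for $\phi_P(e^Zg)$, with $(\phi_{Q,i})_P$ in place of $\phi_{Q,i}$. The remaining factors contribute $e^{(\xi-2\rho_{P_0'})(Z)}$, and $\rho_{P_0'}(Z)=\rho_{Q'}(Z)$.
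\end{proof}

\subsection{The period}
For $Q\in\calF$ and $\phi$ of uniform moderate growth on $Q(F)\bsl G(\A)$, define
\[
\calP_h^{Q,T}(\xi,\phi)=\int_{Q'(F)\bsl\calG^Q}\La_h^{T,Q}\phi(x)\,\xi(x)\,dx .
\]
Again we omit $h=H$ and $Q=G$. Since $P_0'(F)\bsl B$ is compact, Theorem \ref{thm:decay} shows that $\kappa\xi$ is integrable over $P_0'(F)\bsl\calG^Q$. By \eqref{eq:unfold}, the period therefore converges absolutely for every $T\in V$, and
\begin{equation}\label{eq:euclid}
\calP_h^{Q,T}(\xi,\phi)=\int_{V^Q\times K'}\ \sum_{P\in\calF,\ P\subset Q}\eps_P^Q\,\htau_P^Q(X+h(k)-T)\,(w_{P'}\phi_P)^\flat(X,k)\,dX\,dk .
\end{equation}
The bound of Theorem \ref{thm:decay} is locally uniform in $T$, and $\htau_P^Q$ is continuous outside finitely many hyperplanes. So \eqref{eq:euclid} is continuous in $T$, by dominated convergence.

\begin{theo}\label{thm:main}
Let $\phi\in\calA(G)$.
\begin{enumerate}
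\item The function $T\mapsto\calP^T(\xi,\phi)$ is a polynomial exponential on $V$.
\item If $\phi\in\Areg$, its purely polynomial part is a constant, denoted $\calP(\xi,\phi)$.
\item If $\phi\in\Areg$, then for every $T\in V$,
\begin{equation}\label{eq:formula}
\calP(\xi,\phi)=\sum_{Q\in\calF}\sum_ie^{\mu_{Q,i}(T_Q)}\,\scrF\big(\overline{C_Q},\,q_{Q,i}(\cdot+T_Q),\,\mu_{Q,i}\big)\,\calP^{Q,T}(\xi,\phi_{Q,i}).
\end{equation}
\item If $\phi\in\Areg$, then $\calP(\xi,\phi_x)=\xi(x)\calP(\xi,\phi)$ for all $x\in\calG$. This holds for all $x\in G'(\A)$ if $e^{\zgo_G}$ acts on $\phi$ by $\xi^{-1}$. Given the group $\calG$ and its Haar measure, $\calP(\xi,\phi)$ does not depend on $A_0'$, $P_0'$, $K'$ or the scalar product on $V$, which are all the choices that enter $\La^T$.
\end{enumerate}
\end{theo}

\begin{proof}
\emph{Parts (1) and (2).} Let $h$ be admissible. Apply Proposition \ref{prop:diff} to \eqref{eq:euclid} for $Q=G$, with $\calK=K'$ and
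\[
s_P(X,k)=\eps_P^G\,\htau_P^G(X+h(k)),\qquad\psi_P(X,k)=(w_{P'}\phi_P)^\flat(X,k),\qquad\calE_P=\{\mu_{P,i}\}_i .
\]
Condition (a) is clear, (b) is Lemma \ref{lem:flat} with $Q=P$, and (c) was checked above. Hence $\calP_h^T(\xi,\phi)$ is a polynomial exponential. We have $s_G=1$. If $\phi\in\Areg$, then $0\notin\calE_P$ for $P\ne G$, since $\overline{C_P}$ has an edge. Writing $\psi_P(X)=\int_{K'}\psi_P(X,k)\,dk$, we conclude that
\begin{equation}\label{eq:key}
\text{the purely polynomial part of }\calP_h^T(\xi,\phi)\text{ is the constant }\int_V^*\psi_G(X)\,dX .
\end{equation}

\emph{Part (4).} The measure $\psi_G(X)\,dX$ is the image under $H$ of the measure $w_{G'}\phi\xi\,dx$ on $P_0'(F)\bsl\calG$. It involves neither $h$ nor the scalar product on $V$. So by \eqref{eq:key}, the purely polynomial part of $\calP_h^T(\xi,\phi)$ is $\calP(\xi,\phi)$ for every admissible $h$ and every invariant scalar product on $V$.

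For $x\in\calG$, take $h(y)=H(yx)$. Then $\La^T(\phi_x)(yx)=\La_h^T\phi(y)$. Hence $\calP^T(\xi,\phi_x)=\xi(x)\calP_h^T(\xi,\phi)$, which gives the equivariance under $\calG$. If $e^{\zgo_G}$ acts on $\phi$ by $\xi^{-1}$, then $\phi_z=\xi(z)\phi$ for $z\in e^{\zgo_G}$, and the equivariance extends to $G'(\A)=e^{\zgo_G}\times\calG$.

Any other choice of $(A_0',P_0',K')$ is the conjugate of a triple $(A_0',P_0',K_1')$ by some $\gamma\in G'(F)$. Let $H_1$ be the Harish-Chandra map of the latter triple. Identify the two versions of $V$ by means of $\gamma$. The new Harish-Chandra map is then $y\mapsto H_1(\gamma^{-1}y\gamma)$, and $\phi_{\gamma P\gamma^{-1}}(g)=\phi_P(\gamma^{-1}g)$. In particular the space $\Areg$ is unchanged. Substituting $\gamma\delta$ for $\delta$ shows that the new operator is $\La_h^T$ with $h(y)=H_1(y\gamma)$, for some invariant scalar product on $V$. As $h$ is admissible, the constant term is again $\calP(\xi,\phi)$.

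\emph{Part (3).} Take $h=H$, so that $h(k)=0$. Let $P\in\calF$. The faces of $\overline{C_P}$ are the cones $E=\overline{C_Q}$ with $Q\supset P$, and all these $Q$ lie in $\calF$. Forming $E^*$ inside $V_P$, we have $[E+E^*](X_P)=[C_Q](X_Q)\,\htau_P^Q(X)$ for almost all $X\in V$. So Lemma \ref{lem:langlands} gives, almost everywhere,
\[
\sum_{Q\supset P}\eps_P^Q\,[C_Q](X_Q-T_Q)\,\htau_P^Q(X-T)=\begin{cases}1&\text{if }P=G,\\0&\text{otherwise.}\end{cases}
\]
Multiply by $\psi_P(X)$, sum over $P\in\calF$, and apply Lemma \ref{lem:flat} to $X=X^Q+X_Q$. For almost all $X$ we get
\[
\psi_G(X)=\sum_{Q\in\calF}\sum_i[C_Q](X_Q-T_Q)\,q_{Q,i}(X_Q)\,e^{\mu_{Q,i}(X_Q)}\cdot g_{Q,i}(X^Q),
\]
where $g_{Q,i}$ is the integrand of \eqref{eq:euclid} for $\phi_{Q,i}$, integrated over $K'$. Thus $g_{Q,i}$ is integrable on $V^Q$, with integral $\calP^{Q,T}(\xi,\phi_{Q,i})$. By Lemma \ref{lem:laplace} and translation by $T_Q$, the factor in front of $g_{Q,i}$ is summable on $V_Q$, and its $\int^*$ equals
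\[
e^{\mu_{Q,i}(T_Q)}\,\scrF\big(\overline{C_Q},\,q_{Q,i}(\cdot+T_Q),\,\mu_{Q,i}\big).
\]
Using a difference operator along $V_Q$, we see that each term is summable on $V$ and that its $\int^*$ is the product of these two numbers. Now \eqref{eq:formula} follows from \eqref{eq:key}.
\end{proof}

\begin{rem}\label{rem:compare}
Two points of the statement are worded differently in the arXiv version of \cite[Theorem 4.1]{Z}.

(i) Equivariance is written there for all $x\in G'(\A)$, with no condition on the action of $e^{\zgo_G}$. When $\zgo_G=0$ this is exactly part (4). When $\zgo_G\ne0$, a condition like ours has to be understood. For example, if $G=G'=GL_1$, $\xi=1$ and $\phi=|\cdot|_\A$, then $\calP(\xi,\phi_x)=|x|_\A^{-1}\calP(\xi,\phi)\ne0$.

(ii) The $\phi_{Q,i}$ are there automorphic forms invariant under $e^{V_Q}$, and \eqref{eq:exp} is required only for $g\in\calG^Q$. This does not change \eqref{eq:formula}. Indeed, the term of index $Q$ depends only on the function $Z\mapsto\sum_iq_{Q,i}(Z)e^{\mu_{Q,i}(Z)}\calP^{Q,T}(\xi,\phi_{Q,i})$. So it suffices to show that $\calP^{Q,T}(\xi,f)=0$ for an automorphic form $f$ on $N_Q(\A)M_Q(F)\bsl G(\A)$ that vanishes on $\calG^Q$. Let $P\subset Q$, $\nu\in C_P^Q$ and $y\in\calG^Q$. The function $f_P(e^{t\nu}y)=(f_P-f_Q)(e^{t\nu}y)$ is a polynomial exponential in $t$. By Lemma \ref{lem:const} it decays faster than any exponential as $t\to+\infty$, so it is zero. Thus every $f_P$ vanishes on $\calG^Q$, and so does $\La^{T,Q}f$.
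\end{rem}

\begin{rem}
If $\phi\in\Areg$ and $\phi\xi$ is integrable over $G'(F)\bsl\calG$, then $\psi_G$ is integrable, and \eqref{eq:key} shows that $\calP(\xi,\phi)$ is the ordinary period. The criterion for integrability in terms of exponents \cite[Theorem 4.6]{Z} is a separate result, which we neither use nor reprove.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AM} M.~Aguiar and S.~Mahajan. \emph{Topics in hyperplane arrangements}. Math. Surveys Monogr. 226, Amer. Math. Soc., 2017.

\bibitem{A1} J.~Arthur. A trace formula for reductive groups I. \emph{Duke Math. J.}, 45:911--952, 1978.

\bibitem{A2} J.~Arthur. A trace formula for reductive groups II. \emph{Compositio Math.}, 40:87--121, 1980.

\bibitem{A3} J.~Arthur. The trace formula in invariant form. \emph{Ann. of Math. (2)}, 114:1--74, 1981.

\bibitem{A4} J.~Arthur. An introduction to the trace formula. In \emph{Harmonic analysis, the trace formula, and Shimura varieties}, Clay Math. Proc. 4, pages 1--263, 2005.

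\bibitem{AK} M.~Asgari and K.~Kaveh. On combinatorics of the Arthur trace formula, convex polytopes, and toric varieties. \emph{Canad. J. Math.}, 75:375--420, 2023.

\bibitem{Boi} P.~Boisseau. The fine spectral expansion of the Rankin--Selberg period. Preprint arXiv:2601.02542, 2026.

\bibitem{Bor} A.~Borel. \emph{Introduction aux groupes arithm\'etiques}. Hermann, 1969.

\bibitem{Cas} W.~Casselman. Truncation exercises. Lecture slides, Fields Institute, 2004.

\bibitem{CL} P.-H.~Chaudouard and H.~Li. Une formule des traces pour les espaces sym\'etriques. Le cas de Guo--Jacquet. Preprint arXiv:2602.06617, 2026.

\bibitem{vdD} L.~van den Dries. \emph{Tame topology and o-minimal structures}. London Math. Soc. Lecture Note Ser. 248, Cambridge University Press, 1998.

\bibitem{FGO} S.~Friedberg, D.~Ginzburg, and O.~Offen. On residual automorphic representations and period integrals for symplectic groups. Preprint arXiv:2410.10635, 2024.

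\bibitem{God} R.~Godement. Domaines fondamentaux des groupes arithm\'etiques. \emph{S\'eminaire Bourbaki}, expos\'e 257, 1962/63.

\bibitem{GKM} M.~Goresky, R.~Kottwitz, and R.~MacPherson. Discrete series characters and the Lefschetz formula for Hecke operators. \emph{Duke Math. J.}, 89:477--554, 1997.

\bibitem{HK} D.~Hug and Z.~Kabluchko. An inclusion-exclusion identity for normal cones of polyhedral sets. \emph{Mathematika}, 64:124--136, 2018.

\bibitem{IY} A.~Ichino and S.~Yamana. Periods of automorphic forms: the case of $(\mathrm{GL}_{n+1}\times\mathrm{GL}_n,\mathrm{GL}_n)$. \emph{Compositio Math.}, 151:665--712, 2015.

\bibitem{JLR} H.~Jacquet, E.~Lapid, and J.~Rogawski. Periods of automorphic forms. \emph{J. Amer. Math. Soc.}, 12:173--240, 1999.

\bibitem{LR} E.~Lapid and J.~Rogawski. Periods of Eisenstein series: the Galois case. \emph{Duke Math. J.}, 120:153--226, 2003.

\bibitem{LX} W.~Lu and G.~Xi. Periods detecting Eisenstein series and sums of $L$-values I. Preprint arXiv:2510.12446, 2025.

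\bibitem{MV} P.~Michel and A.~Venkatesh. The subconvexity problem for $\mathrm{GL}_2$. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 111:171--271, 2010.

\bibitem{MW} C.~M{\oe}glin and J.-L.~Waldspurger. \emph{Spectral decomposition and Eisenstein series}. Cambridge Tracts in Math. 113, Cambridge University Press, 1995.

\bibitem{Sak} Y.~Sakellaridis. The Schwartz space of a smooth semi-algebraic stack. \emph{Selecta Math. (N.S.)}, 22:2401--2490, 2016.

\bibitem{Spr} T.~A.~Springer. \emph{Linear algebraic groups}. Second edition, Birkh\"auser, 1998.

\bibitem{Tits} J.~Tits. \emph{Buildings of spherical type and finite BN-pairs}. Lecture Notes in Math. 386, Springer, 1974.

\bibitem{Zag} D.~Zagier. The Rankin--Selberg method for automorphic functions which are not of rapid decay. \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.}, 28:415--437, 1981.

\bibitem{ZZ} H.~Zheng and M.~Zydor. A new valuation on polyhedral cones. Preprint arXiv:1901.07668, 2019.

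\bibitem{Z} M.~Zydor. Periods of automorphic forms over reductive subgroups. \emph{Ann. Sci. \'Ec. Norm. Sup\'er. (4)}, 55:141--183, 2022. References are to the version arXiv:1903.01697.

\end{thebibliography}

\end{document}
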